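\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmBSY}{Theorem of Baratchart--Stahl--Yattselev}
\newtheorem*{thmBS}{Theorem of Buslaev--Suetin}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\mcap{\operatorname{cap}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\const{\operatorname{const}}
\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\RS{\overline{\mathbb C}}
\def\myk{\mathfrak K}
\def\myA{\mathcal A}
\def\QQ{\mathcal Q}
\let\geq\geqslant
\let\leq\leqslant

\begin{document}

\title{A criterion for the existence of compacta of minimal capacity for multi-valued analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a finite union of disjoint continua and let $\mu$ be a unit measure on $E$. With no regularity assumptions, we determine all pairs $(E,\mu)$ such that every multi-valued function holomorphic on $E$ with finitely many singularities has an admissible compactum of minimal capacity in the field $V^{-\mu}$. The answer is a starlikeness condition. Whenever it fails, there is a counterexample with at most four branch points, all of second order, and the number four is best possible. In particular, the non-existence theorem of Buslaev and Suetin holds for every measure on every Jordan arc.

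Bibliography: 15 items.
\end{abstract}

\noindent Keywords: weighted capacity, $S$-compacta, multipoint Pad\'e approximants, starlike functions.

\section{Notations}\label{s1}

We work in the setting of~\cite{BuSu}. The unit disk is $\DD$, and $B(z,r)$ is the open disk with center $z$ and radius $r$. The letters $C,c$ stand for positive constants.

$M(K)$ is the set of positive unit Borel measures on a compactum $K$. We write $V^\mu(z)=-\int\log|z-t|\,d\mu(t)$. The spherically normalized potential $\mathcal V^\mu$ is obtained by replacing $|z-t|$ with $|1-z/t|$ for $|t|>1$.

$g_K(z,t)$ is Green's function of $\RS\setminus K$; it vanishes when $z,t$ lie in different components. Further, $G_K^\mu(z)=\int g_K(z,t)\,d\mu(t)$, and $\widetilde\mu_K$ is the balayage of $\mu$ onto $K$.

$\mathcal E_m$ consists of the compacta $E\neq\RS$ with $m$ connected components $E_1,\dots,E_m$. A component is \emph{nondegenerate} if it is not a point. We put $\Omega=\RS\setminus E$ and $\Omega_j=\RS\setminus E_j$.

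$\myA(E)$ consists of the functions $f$ holomorphic on $E$ such that each $f_j=f|_{E_j}$ continues analytically along all paths avoiding a finite set $A_f$, and none of these continuations is single-valued. We put $A=A_f\cap\Omega$.

$\QQ_n(E)$, $n=2,4$, consists of those $f\in\myA(E)$ for which $f^2$ is a rational function with $n$ zeros and poles in total, all of them simple. Such a function has exactly $n$ branch points; they are of second order and lie in $\Omega$.

Let $K\subset\Omega$ be compact and let $D_j$ be the component of $\RS\setminus K$ containing $E_j$. The compactum $K$ is \emph{admissible}, $K\in\myk_{E,f}$, if $f$ extends holomorphically to $D_1\cup\dots\cup D_m$.

For $\mu\in M(E)$ put
$$
k(z,w)=\log|z-w|+\mathcal V^\mu(z)+\mathcal V^\mu(w),\qquad z,w\in\Omega ,
$$
with the values at infinity defined by continuity. The capacity of $K\subset\Omega$ in the field $\mathcal V^{-\mu}$ is given by
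\begin{equation}\label{cap}
\log\mcap_\mu K=\max_{\nu\in M(K)}\iint k\,d\nu\,d\nu .
\end{equation}
For nonpolar $K$ the maximum is attained at $\nu=\widetilde\mu_K$; see~\cite{SaTo} for this and other standard facts of potential theory. A M\"obius transformation changes $k$ by an additive constant, so we are free to choose the coordinate on the sphere. When $E\subset\CC$ we use $V^\mu$ in place of $\mathcal V^\mu$, which again changes $k$ by a constant. Then
\begin{equation}\label{green}
-\log\mcap_\mu K=\iint\bigl(g_K(z,t)+\log|z-t|\bigr)\,d\mu(z)\,d\mu(t),
\end{equation}
where the integrand is extended to the diagonal by continuity.

If $K$ contains a nondegenerate continuum $\Lambda\subset\CC$ and $d_\Lambda(z)=\max_{x\in\Lambda}|z-x|$, then
\begin{equation}\label{est}
g_K(z,t)+\log|z-t|\leq\log\frac{4\,d_\Lambda(z)\,d_\Lambda(t)}{\diam\Lambda}.
\end{equation}
Indeed, $g_K\leq g_\Lambda$ and $g_\Lambda(z,t)+\log|z-t|=\int\log|z-x|\,d\omega_t(x)+g_\Lambda(t,\infty)$, where $\omega_t$ is harmonic measure on $\Lambda$; moreover, $\mcap\Lambda\geq\frac14\diam\Lambda$.

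Finally, we use the following result of Rakhmanov \cite[Theorem~3.2 and \S9]{Rak}. On compacta which lie in a fixed compact subset of $\Omega$ and have a bounded number of components, $\mcap_\mu$ is lower semicontinuous in the Hausdorff metric. Convergence of compacta always refers to this metric.

\section{Statement of the problem and discussion}\label{s2}

Given $E\in\mathcal E_m$, $\mu\in M(E)$ and $f\in\myA(E)$, one looks for $F\in\myk_{E,f}$ such that
\begin{equation}\label{prob}
\mcap_\mu F=\inf_{K\in\myk_{E,f}}\mcap_\mu K .
\end{equation}
The interest in this problem comes from rational interpolation. A solution yields a compactum with the $S$-property \cite[Theorem~1]{BuSu}, and this property is the main hypothesis of the Gonchar--Rakhmanov theorem~\cite{GoRa} on multipoint Pad\'e approximants whose nodes are distributed according to $\mu$.

Stahl~\cite{Sta} proved that \eqref{prob} is always solvable for $E=\{\infty\}$. Two points with equal masses were treated by Buslaev, Mart\'{\i}nez-Finkelshtein and Suetin~\cite{BuMaSu}, and arbitrary finite systems of point masses by Buslaev~\cite{Bus}. Rakhmanov~\cite{Rak} gave sufficient conditions for general harmonic fields with finitely many singularities. For nondegenerate continua there are two results, which point in opposite directions.

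\begin{thmBSY}[\cite{BaStYa}]
If $E\in\mathcal E_1$, $E\cap\DD=\varnothing$ and $A_f\subset\DD$, then \eqref{prob} is solvable for every $\mu\in M(E)$.
\end{thmBSY}

\begin{thmBS}[{\cite[Theorem~2]{BuSu}}]
Let $E$ be a segment, and let $V^\mu$ be continuous at some inner point of $E$ which carries no mass. Then \eqref{prob} has no solution for some $f\in\QQ_4(E)$.
\end{thmBS}

We find exactly where the boundary between these two situations lies. Call the pair $(E,\mu)$ \emph{starlike} if the following conditions hold.

\smallskip
$1^\circ$. $\mu(E_j)>0$ for all $j$.

$2^\circ$. All the sets $\Omega_j$ are connected.

$3^\circ$. If $E_j$ is nondegenerate and $\varphi$ maps $\DD$ conformally onto $\Omega_j$, then
\begin{equation}\label{star}
\liminf_{|\zeta|\to1}\frac{\partial}{\partial|\zeta|}\,k(\varphi(\zeta),w)\geq0\qquad\text{for every }w\in\Omega .
\end{equation}

By Lemma~\ref{l1} below, \eqref{star} does not depend on the choice of $\varphi$. To explain the name, let $E$ be a nondegenerate continuum with connected complement, and let $\Phi_w$ be holomorphic in $\Omega$ with $|\Phi_w|=e^{k(\cdot,w)}$. For bounded $E$ and finite $w$ we have
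$$
\Phi_w(z)=\const\cdot\exp\int\log\frac{z-w}{z-t}\,d\mu(t).
$$
With $\varphi(0)=w$, condition \eqref{star} becomes the classical criterion of starlikeness of $\Phi_w\circ\varphi$; see~\cite{Pom}. So it says that \emph{every $\Phi_w$, $w\in\Omega$, maps $\Omega$ univalently onto a domain starlike with respect to the origin}. For $\mu=\delta_\infty$ this means that $\Omega$ is convex.

\begin{theorem}\label{t1}
Let $E\in\mathcal E_m$ and $\mu\in M(E)$. If the pair $(E,\mu)$ is starlike, then problem \eqref{prob} is solvable for every $f\in\myA(E)$.
\end{theorem}

\begin{theorem}\label{t2}
Let $E\in\mathcal E_m$ and $\mu\in M(E)$. If the pair $(E,\mu)$ is not starlike, then problem \eqref{prob} has no solution for some $f\in\QQ_2(E)\cup\QQ_4(E)$.
\end{theorem}

The number of branch points in Theorem~\ref{t2} cannot be lowered.

\begin{theorem}\label{t3}
There are $E\in\mathcal E_1$ and $\mu\in M(E)$ such that $(E,\mu)$ is not starlike, but \eqref{prob} is solvable for every $f\in\myA(E)$ with at most three singular points in $\Omega$.
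\end{theorem}

The first corollary frees the theorem of Buslaev and Suetin from the hypotheses on both the set and the measure. It also shows that two branch points are enough for the equilibrium and Lebesgue measures of a segment.

\begin{corollary}\label{c1}
Suppose that some nondegenerate component of $E$ has no interior points; for instance, let $E$ be a Jordan arc. Then for every $\mu\in M(E)$ problem \eqref{prob} has no solution for some $f\in\QQ_2(E)\cup\QQ_4(E)$. If $E$ is a segment and one of its endpoints has mass less than $1/4$, one can take $f\in\QQ_2(E)$.
\end{corollary}

The second is a converse to the theorems of Stahl and of Baratchart, Stahl and Yattselev.

\begin{corollary}\label{c2}
Let $E\in\mathcal E_1$. Problem \eqref{prob} is solvable for all $\mu\in M(E)$ and all $f\in\myA(E)$ if and only if $E$ is a point or a closed disk on the sphere.
\end{corollary}

For a fixed measure there may be many other such sets.

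\begin{corollary}\label{c3}
Let $E$ be an ellipse together with its interior, and let $\mu$ be its equilibrium measure. Problem \eqref{prob} is solvable for all $f\in\myA(E)$ if and only if the major axis is at most twice the minor axis.
\end{corollary}

\begin{corollary}\label{c4}
Let $E$ have at least two nondegenerate components. Problem \eqref{prob} is solvable for all $f\in\myA(E)$ if and only if, after a M\"obius transformation, $\Omega=\{\rho<|z|<1\}$ and $\mathcal V^\mu(z)=-\frac12\log|z|+\const$ in $\Omega$.
\end{corollary}

The proof of Theorem~\ref{t1} uses the radial projection of \cite{Sta,BuMaSu,BaStYa}, carried out in the conformal coordinate. The inequality behind it (Lemma~\ref{l2}) reduces for $m=1$, $\mu=\delta_\infty$ to the inequality of Sheil-Small~\cite{She} and Suffridge~\cite{Suf} for convex maps.

The proof of Theorem~\ref{t2}, unlike the one in~\cite{BuSu}, does not involve Pad\'e approximants. We describe an extremal compactum as the zero set of a potential on a two-sheeted surface, as in the works of Nuttall and Singh~\cite{NuSi}, Baratchart and Yattselev~\cite{BaYa}, and Yattselev~\cite{Yat}. A short cut near $w$ collects almost all of the balayage of $\mu$, and a much shorter cut near $E$ then bends according to the gradient of $k(\cdot,w)$. To deduce \eqref{star} from the fact that this cut never meets $E$, we adapt the idea of Rad\'o's proof~\cite{Rad} of Study's theorem on convex maps.

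\section{Proof of Theorem~\ref{t1}}\label{s3}

We first put \eqref{star} into two other forms. Throughout, $\xi=x+iy$.

\begin{lemma}\label{l1}
Let $I$ be an open interval and let $v$ be harmonic for $x\in I$, $0<y<y_0$. Then $\limsup_{\xi\to x_0}\partial_yv\leq0$ for all $x_0\in I$ if and only if the even function $v(x+i|y|)$ extends superharmonically across $I$.
\end{lemma}

\begin{proof}
Under the first condition, comparison with the harmonic measure of a semicircle gives $\partial_yv\leq Cy$ near $x_0$. Hence the functions $v(x+i(|y|+s))-Cs|y|-Cs^2/2$ are superharmonic near $x_0$ and increase as $s\downarrow0$. Their limit is the required extension. Conversely, such an extension is locally the sum of an even harmonic function and the potential of a positive measure on $I$. This potential decreases in $y>0$.
\end{proof}

Putting $\zeta=e^{i\xi}$, we see that \eqref{star} means superharmonicity of the symmetric extension of $k(\varphi(\zeta),w)$ across the unit circle. This property is invariant under automorphisms of $\DD$.

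Let $E_1$ be nondegenerate with connected complement, and let $\varphi\colon\DD\to\Omega_1$ be conformal. Let $\lambda$ be the image of $\mu|_{E\setminus E_1}$ under $\varphi^{-1}$. Put
$$
q(\zeta,\eta)=2\zeta\,\partial_\zeta k(\varphi(\zeta),\varphi(\eta)),
$$
so that $\Re q=|\zeta|\,\partial k/\partial|\zeta|$, and
\begin{equation}\label{p}
p(\zeta,\eta)=q(\zeta,\eta)-\frac12\,\frac{\zeta+\eta}{\zeta-\eta}
+\int\Bigl(\frac{\zeta}{\zeta-t}-\frac1{1-\bar t\zeta}\Bigr)d\lambda(t).
\end{equation}
These functions do not depend on the coordinate on the sphere. If $\infty\in E_1$, then
\begin{equation}\label{q}
q(\zeta,\eta)=\zeta\varphi'(\zeta)\Bigl(\frac1{\varphi(\zeta)-\varphi(\eta)}-\int\frac{d\mu(t)}{\varphi(\zeta)-t}\Bigr).
\end{equation}
Since $\varphi'(\zeta)/(\varphi(\zeta)-\varphi(\eta))-1/(\zeta-\eta)$ is holomorphic in $\DD^2$, the function $p$ extends holomorphically to $\DD^2$, and
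\begin{equation}\label{p0}
p(0,\eta)=\mu(E_1)-\tfrac12 .
\end{equation}

\begin{lemma}\label{l2}
Condition \eqref{star} holds for $E_1$ if and only if $\Re p\geq0$ in $\DD^2$.
\end{lemma}

\begin{proof}
For $|\zeta|=1$ the integral in \eqref{p} is purely imaginary, and $\Re\frac{\zeta+\eta}{\zeta-\eta}=\Re\frac{1+\bar\eta\zeta}{1-\bar\eta\zeta}>0$. So $\Re p\geq0$ implies \eqref{star}. Conversely, \eqref{star} and the minimum principle give
$$
\Re p(\zeta,\eta)\geq-\frac12\Re\frac{1+\bar\eta\zeta}{1-\bar\eta\zeta},\qquad\zeta\in\DD,\quad\varphi(\eta)\in\Omega .
$$
Put $\eta=\omega\zeta$ with $|\omega|=1$, $\omega\neq1$. The right-hand side tends to zero as $|\zeta|\to1$, so $\Re p(\zeta,\omega\zeta)\geq0$ in $\DD$. Thus $\Re p\geq0$ on all tori $|\zeta|=|\eta|=r$, and hence in $\DD^2$.
\end{proof}

For a starlike pair we obtain $\mu(E_1)\geq1/2$ and, for $|\zeta|$ close to $1$,
\begin{equation}\label{force}
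\Re q(\zeta,\eta)\geq\tfrac14(|\zeta|-|\eta|)-C(1-|\zeta|),\qquad|\eta|\leq|\zeta|,\quad\eta\neq\zeta .
\end{equation}
If $m=1$, the last term is absent.

Suppose that a starlike pair has two nondegenerate components. Then $m=2$ and both have mass $1/2$, so $p\equiv0$ for both by \eqref{p0}. Fixing $\zeta$ in \eqref{p} and \eqref{q}, we see that $\varphi$ is a M\"obius map. Hence we may assume that $\Omega=\{\rho<|z|<1\}$. By \eqref{p} with $\varphi(\zeta)=\zeta$ and $\varphi(\zeta)=\rho/\zeta$, the radial derivative of $\mathcal V^\mu(z)+\frac12\log|z|$ tends to zero on both circles. This harmonic function is therefore constant, and for both components
\begin{equation}\label{ann}
q(\zeta,\eta)=\frac12\,\frac{\zeta+\eta}{\zeta-\eta}.
\end{equation}
Conversely, such a pair is starlike. Thus Corollary~\ref{c4} follows from Theorems~\ref{t1} and~\ref{t2}.

The next lemma is of a familiar kind (cf.~\cite{BaStYa}) and holds for any $E\in\mathcal E_m$. Call a compactum \emph{reduced} if it contains $A$ and is a union of at most $(m+1)(\#A+m)$ continua, each of which meets $A$ or separates two points of $A\cup E$.

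\begin{lemma}\label{l3}
{\rm(a)} If $K$ is admissible, then $K\cup A$ contains a reduced admissible compactum.

{\rm(b)} Let $K_n$ be admissible and $K_n\to K$. In each component $D$ of $\RS\setminus K$ which meets $E$ there is a holomorphic function equal to $f$ near every point of $D\cap E$. In particular, $K$ is admissible if $K\cap E=\varnothing$, and $E\subset K$ if $K$ is finite.
\end{lemma}

\begin{proof}
(a) We may assume that $A\subset K$. Fix $j$, and call a component of $\RS\setminus D_j$ essential if it meets $A\cup E$. Any other component lies in a Jordan domain whose boundary is in $D_j$ and whose closure misses $A\cup E$. By the monodromy theorem $f_j$ extends from the boundary into this domain. The extension agrees with $f_j$ on the intersection with $D_j$, because $D_j$ is connected. Two such extensions agree as well, since each component of the intersection of their domains meets $D_j$. So $f_j$ is holomorphic outside the essential components.

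There are at most $\#A+m$ essential components. The boundary of each is a continuum in $K$ which meets $A$ or separates a point of $A\cup E$ from $E_j$. The union of $A$ and these boundaries, over all $j$, is reduced. It is admissible, since it separates $E_j$ from $E_i$ whenever $K$ does.

(b) Every relatively compact subdomain of $D$ misses $K_n$ for large $n$, which gives the first assertion. The last one holds because no $f_j$ is single-valued.
\end{proof}

In particular, admissible compacta are nonpolar. By Lemma~\ref{l3} and the semicontinuity of capacity, \emph{problem \eqref{prob} is solvable as soon as some minimizing sequence lies in a compact subset of $\Omega$}.

We identify $\Omega_1$ with $\DD$ by means of $\varphi$ and write $T_r\zeta=\zeta\min(1,r/|\zeta|)$.

\begin{lemma}\label{l4}
Let $A\cup(E\setminus E_1)\subset\{|\zeta|<r\}$, $r<1$, and let $K$ be admissible. Then $K'=T_rK$ is admissible. Suppose further that a bounded Borel function $\psi$ satisfies
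$$
\Re q(\zeta,\eta)\geq\psi(T_r\zeta,T_r\eta)\qquad\text{for }\ |\zeta|\geq\max(r,|\eta|),\ \zeta\neq\eta,
$$
and that $\int\psi(\zeta',\eta')\,d\widetilde\mu_{K'}(\eta')\geq0$ for all $\zeta'\in K'$ with $|\zeta'|=r$. Then $\mcap_\mu K'\leq\mcap_\mu K$.
\end{lemma}

\begin{proof}
On $K$ the map $T_r$ is a uniform limit of homeomorphisms of the sphere which move points only along radii within a fixed ring $r\leq|\zeta|\leq r'<1$. This ring misses $A_f\cup E$. Continuing $f$ along the radial segments, we see that the images of $K$ are admissible. By Lemma~\ref{l3}(b), so is $K'$.

Put $\ell(\zeta)=\log^+(|\zeta|/r)$. Integrating the derivative of $k(T_s\zeta,T_s\eta)$ with respect to $\log s$ over $r<s<1$, we get
$$
k(\zeta,\eta)\geq k(T_r\zeta,T_r\eta)+\ell(\zeta)\psi(T_r\zeta,T_r\eta)+\ell(\eta)\psi(T_r\eta,T_r\zeta).
$$
(If $T_r\zeta=T_r\eta$, the right-hand side is $-\infty$.) Choose $\nu\in M(K)$ whose image under $T_r$ is $\widetilde\mu_{K'}$, integrate with respect to $\nu\times\nu$, and use \eqref{cap}.
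\end{proof}

We turn to the theorem itself. Let $(E,\mu)$ be starlike, with $E\subset\CC$. The complement of a small neighborhood of $E$ is admissible, so the infimum in \eqref{prob} is finite. Take a minimizing sequence of reduced compacta $K_n\to K_\infty$.

\emph{Step 1. $K_\infty$ contains no one-point component of $E$.} Suppose that it contains such a point $e$. Let $x_n\in K_n$ be nearest to $e$, and put $\rho_n=|x_n-e|\to0$. For large $n$ the disk $\overline{B(x_n,\rho_n/2)}$ misses $A\cup E$, so it cannot contain any of the continua forming $K_n$. Hence it contains a subcontinuum of $K_n$ of diameter at least $\rho_n/2$. By \eqref{est}, the integrand in \eqref{green} tends to $-\infty$ at $(e,e)$ and is uniformly bounded above on $\{e\}\times E$.

It is in fact uniformly bounded above on $E\times E$. If $K_\infty$ is finite, this is because $E\subset K_\infty$, so the preceding argument applies to every point of $E$. If $K_\infty$ is infinite, then the $K_n$ contain uniformly bounded continua with diameters bounded below, and we use \eqref{est} again. As $\mu(\{e\})>0$, we get $\mcap_\mu K_n\to\infty$, a contradiction.

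This proves the theorem for finite $E$. If $E$ is a nondegenerate continuum, we apply Lemma~\ref{l4} with $\psi=0$, using \eqref{force}. If $E$ has two nondegenerate components, we apply it to each in turn, using \eqref{ann}. There remains the case
$$
E=E_1\cup E',\qquad E'=\{e_2,\dots,e_m\}\neq\varnothing,\qquad\alpha:=\mu(E_1)\geq\tfrac12,
$$
with $E_1$ nondegenerate. Put $S=K_\infty\cap\Omega_1$.

\emph{Step 2. Let $S$ be infinite.} After passing to a subsequence, there is $r_0<1$ such that $\{|\zeta|\leq r_0\}$ contains $A\cup E'$ and continua $\Lambda_n\subset K_n$ with diameters bounded below. Fix $r_1\in(r_0,1)$. The harmonic measure of $\Lambda_n$ at $e_2$ relative to $\{|\zeta|<r_1\}\setminus\Lambda_n$ is bounded below. By the maximum principle, for $r>r_1$ the balayage of $\mu$ onto $T_rK_n$ gives mass at least $c$ to $\{|\zeta|\leq r_1\}$, with $c$ independent of $n$ and $r$. By \eqref{force} we may take
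$$
\psi(\zeta',\eta')=\tfrac14(r-|\eta'|)-C(1-r)
$$
in Lemma~\ref{l4}. Its integral is at least $\frac c4(r-r_1)-C(1-r)$, which is positive for a fixed $r$ close to $1$. So $T_rK_n$ is a minimizing sequence in a compact subset of $\Omega$.

\emph{Step 3. Let $S$ be finite.} By Step~1 and Lemma~\ref{l3}(b), there is a function $f^*$ holomorphic in $\Omega_1\setminus S$ and equal to $f$ near $E'$. Put $u=\int_{E'}g_{E_1}(\cdot,e)\,d\mu(e)$, with $u=0$ on $E_1$. Fix a small $t>0$. Then $O_t=\{u<t\}$ is a Jordan domain with analytic boundary $\Gamma_t$, its closure misses $S$, and $f_1$ is holomorphic in it. Thus $F=\Gamma_t\cup S$ is admissible. We show that it solves \eqref{prob}.

Let $0<s<t$. For large $n$ the sets $\Gamma_s$ and $E'$ lie in one component $D_2$ of $\RS\setminus K_n$. This component does not contain $E_1$. Otherwise, following a path in $D_2\setminus S$ from $e_2$ to its first point on $E_1$, we would find that $f^*=f_1$ in the ring $O_t\setminus E_1$, and $f_1$ would be single-valued. Hence $D_2\subset\Omega_1$ and $D_1\subset O_s$. By \eqref{green},
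$$
\log\frac{\mcap_\mu K_n}{\mcap_\mu F}\geq
\iint_{E_1\times E_1}(g_{\Gamma_t}-g_{\Gamma_s})\,d\mu\,d\mu+\iint_{E'\times E'}(g_{\Gamma_t}-g_{E_1})\,d\mu\,d\mu .
$$
The second integral equals $-t(1-\alpha)$, because the Green potential of $\mu|_{E'}$ in $\{u>t\}$ is $u-t$. The first is the Green energy in $O_t$ of the balayage of $\mu|_{E_1}$ onto $\Gamma_s$, a measure of mass $\alpha$. Now $t-\max(u,s)$ is the Green potential in $O_t$ of a measure of mass $1-\alpha$ on $\Gamma_s$, and it is constant on $\Gamma_s$. So the least Green energy of a unit measure on $\Gamma_s$ is $(t-s)/(1-\alpha)$. Since $\alpha\geq1/2$,
$$
\log\frac{\mcap_\mu K_n}{\mcap_\mu F}\geq\frac{\alpha^2(t-s)}{1-\alpha}-t(1-\alpha)\geq-\frac{\alpha^2s}{1-\alpha}.
$$
Letting $n\to\infty$ and then $s\to0$, we obtain Theorem~\ref{t1}.

\section{Proof of Theorem~\ref{t2}}\label{s4}

Let $f\in\QQ_2(E)\cup\QQ_4(E)$ and let $\pi\colon\mathcal R\to\RS$ be its two-sheeted Riemann surface. The given branch of $f$ determines a lifting $E^+$ of $E$. Let $E^-$ be the other lifting, and let $\mu^\pm$ be the corresponding liftings of $\mu$. A function on $\mathcal R$ is \emph{odd} if it changes sign when the sheets are interchanged. There is a unique odd function $g$, superharmonic off $E^-$, such that $-\Delta g=2\pi(\mu^+-\mu^-)$. We call it the \emph{odd potential} of $f$.

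\begin{lemma}\label{l5}
If \eqref{prob} is solvable for $f$, then $g>0$ on $E^+$ and $|g|=G_F^\mu\circ\pi$, where $F=\pi(\{g=0\})$.
\end{lemma}

\begin{proof}
Assume that $E\subset\CC$. Take a reduced solution and delete its isolated points. This preserves admissibility, since an isolated boundary point of $D_j$ cannot be a branch point. We obtain a solution $F$ which is a finite union of nondegenerate continua. Let $v$ be the odd function which equals $G_F^\mu\circ\pi$ on the liftings of the $D_j$ determined by $f$ and vanishes over $\RS\setminus\bigcup D_j$. Over $\Omega$ it is continuous and has locally finite Dirichlet integral. We claim that it is harmonic there.

If not, there is a disk $B$ with $\overline B\subset\Omega$ and no branch points on $\partial B$, over which $v$ is not harmonic. Replace $v$ over $B$ by the solution of the Dirichlet problem. The new function $v_1$ is odd and has a strictly smaller Dirichlet integral over $B$. Let $O$ be the union of the sets $D_j\setminus\overline B$ with $\mu(D_j)=0$, and put $K=\pi(\{v_1=0\})\setminus O$. The complement of $K$ contains $E$ and is the disjoint union of the open sets $O$ and $\pi(\{v_1>0\})$. As $\pi$ is injective on $\{v_1>0\}$, the compactum $K$ is admissible.

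Let $\mu'$ be the convolution of $\mu$ with a smooth radial probability density of very small support. By the mean value property, passing from $\mu$ to $\mu'$ changes neither the capacities of $F$ and $K$ nor the values of $G_F^\mu$ on $\overline B$. By \eqref{green} and Dirichlet's principle,
$$
-\log\mcap_\mu K+\const=\int G_K^{\mu'}d\mu'
=\max_\phi\Bigl(2\int\phi\,d\mu'-\frac1{2\pi}\int|\nabla\phi|^2\Bigr),
$$
where $\phi$ runs over the Sobolev functions on the sphere vanishing quasi everywhere on $K$. The same holds for $F$, with the same constant and with maximizer $G_F^{\mu'}$. For $K$ take $\phi=G_F^{\mu'}$ outside $B$ and $\phi\circ\pi=|v_1|$ over $B$. This gives $\mcap_\mu K<\mcap_\mu F$, a contradiction.

Hence $v$ is harmonic over $\Omega$, and so $v=g$. The interior of $\{G_F^\mu=0\}$ can have boundary points only on $F\subset\Omega$, and these are excluded by the uniqueness theorem for harmonic functions. So this interior is empty, and $G_F^\mu>0$ off $F$.
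\end{proof}

From now on we assume that \eqref{prob} is solvable for all $f\in\QQ_2(E)\cup\QQ_4(E)$, and we prove that $(E,\mu)$ is starlike.

Condition $1^\circ$ is immediate. If $\mu(E_j)=0$, then replacing $f_j$ by $-f_j$ does not change $g$, but interchanges the two liftings of $E_j$. The odd function $g$ cannot be positive on both.

Fix $w\in\Omega$ and choose the coordinate so that
$$
w=\infty,\qquad E\subset\DD;\qquad\text{then}\quad k(z,w)=V^\mu(z).
$$
Let $\gamma\subset\Omega\cap\CC$ be a Jordan arc with endpoints $a=z_0-l$ and $b=z_0+l$. We uniformize the surface of $\sqrt{(z-a)/(z-b)}$ by
$$
z=\pi(X)=z_0+\frac l2\Bigl(X+\frac1X\Bigr).
$$
Let $X(z)$ be the branch of the inverse function in $\RS\setminus\gamma$ with $X(\infty)=\infty$. For $0\leq\tau<1$ put
$$
L(X,Y)=\log\Bigl|\frac{1-XY}{X-Y}\Bigr|,\qquad
h_\tau(X)=\int L(X,X(t))\,d\mu(t)-\tau\log|X| ,
$$
and $Z_\tau=\pi(\{h_\tau=0\})$. The function $h_\tau$ is odd under $X\mapsto1/X$, so $a,b\in Z_\tau$. The function $h_0$ is the odd potential of the branch of the root holomorphic off $\gamma$. By Lemma~\ref{l5},
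\begin{equation}\label{h0}
h_0>0\quad\text{on }X(E)\quad\text{for every }\gamma .
\end{equation}

\begin{lemma}\label{l6}
Let $d=\dist(z_0,E)$, $\gamma\subset B(z_0,d/2)$ and $\kappa=|l|/d$. If $\tau=0$, put $Z=Z_0$. If $\tau>0$, assume that $z_0\in\DD$ and $\mu(B(z_0,r))\leq(1-\tau)/2$, and put $Z=Z_\tau\cap\DD$. For small $\kappa$ every point of $Z$ has the form
\begin{equation}\label{shape}
z_0+l\Bigl(\cos\theta+\frac{i\sin^2\theta}{1-\tau}\,\Im J+O(\kappa^2)\Bigr),\qquad J=\int\frac{l\,d\mu(t)}{t-z_0},
\end{equation}
with real $\theta$, and for every $\theta$ the set $Z_\tau$ contains a point of this form. The constants depend only on $\tau$ and $r$.
\end{lemma}

\begin{proof}
For $t\in E$ we have $1/X(t)=\frac{l}{2(t-z_0)}(1+O(\kappa^2))$. It suffices to consider zeros with $|X|\geq1$. If $|X|,|Y|\geq3$, then
$$
L(X,Y)\geq\log\bigl(\tfrac13\min(|X|,|Y|)\bigr)\geq0 .
$$
So $h_0>0$ for $|X|>3$. Let $\tau>0$, $|X|\geq3$ and $\pi(X)\in\DD$. Then $|X|\leq5/|l|$, while $|X(t)|\geq r/|l|$ for $t\in E\setminus B(z_0,r)$. Hence $h_\tau(X)\geq\frac{1-\tau}2\log|X|-C$. In both cases the zeros in question are bounded.

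For bounded $X=e^{s+i\theta}$ with bounded $1/X$, expansion in $1/X(t)$ gives
$$
h_\tau(X)=(1-\tau)s+\Re\bigl(J\sinh(s+i\theta)\bigr)+O(\kappa^2),\qquad|J|\leq\kappa .
$$
Thus $(1-\tau)s=\sin\theta\,\Im J+O(\kappa^2)$ at every zero, and for each $\theta$ there is a zero because $h_\tau$ changes sign. It remains to substitute this in $z=z_0+l\cosh(s+i\theta)$.
\end{proof}

The next lemma is the only place where functions with four branch points are needed.

\begin{lemma}\label{l7}
For each $\tau\in(0,1)$ there is $\beta=\beta(\tau)\in(0,\frac{1-\tau}2)$ with the following property. If $z_*\in E$ and $\mu(\{z_*\})<\beta$, then $h_\tau>0$ on $X(E)$ for all arcs $\gamma$ in some neighborhood of $z_*$.
\end{lemma}

\begin{proof}
Suppose not. Then there are points $z_n\in E$ with $\mu(\{z_n\})\to0$ such that every neighborhood of $z_n$ contains an arc violating the conclusion. The mean of $V^\mu$ over $|z-z_n|=\rho$ is $(\mu(\{z_n\})+o(1))\log(1/\rho)$ as $\rho\to0$. Choose $\rho_n\to0$ for which these means are $o(\log(1/\rho_n))$. Then choose arcs $\gamma_n\subset B(z_n,\rho_n)$ and points $X_n\in X(E)$ with $h_\tau(X_n)\leq0$. Here and below $a,b,z_0,l,X(\cdot),h_\tau$ refer to $\gamma_n$. By \eqref{h0}, $|X_n|>1$.

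\emph{Choice of the second cut.} The inequality $L(X_n,Y)\geq\log|X_n|$ means that $|Y-1/X_n|\geq|Y-X_n|$. In the variable $z_0+lY/2$ it describes a half-plane whose boundary passes through $(z_0+\pi(X_n))/2\in\DD$. This half-plane contains a disk $B(4\omega_n,3)$ with $|\omega_n|=1$. We may assume that $\omega_n\to\omega$. Put $P=\overline{B(4\omega,1)}$. Since $z_0+lX(t)/2\to t$ uniformly on $P$, for large $n$ we have
\begin{equation}\label{half}
L(X_n,X(t))\geq\log|X_n|>0,\qquad t\in P .
\end{equation}

Let $a'=4\omega-\delta$ and $b'=4\omega+\delta$. Denote by $g_*$ and $g_n$ the odd potentials of
$$
\sqrt{\frac{z-a'}{z-b'}}\qquad\text{and}\qquad\sqrt{\frac{(z-a)(z-a')}{(z-b)(z-b')}} ,
$$
with branches holomorphic off $[a',b']$ and off $\gamma_n\cup[a',b']$, respectively. These branches define the first sheets of the two surfaces. Let $F_*$ and $F_n$ be the compacta from Lemma~\ref{l5}. By Lemma~\ref{l6} we can fix $\delta>0$ so small that $F_*$ lies in the interior of $P$. Then $g_*>0$ on the first sheet outside this interior.

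\emph{Convergence of $g_n$ to $g_*$.} The component of $F_n$ containing $a'$ leaves $B(a',\delta)$. Otherwise some Jordan curve in $B(a',\delta)\setminus F_n$ would surround the single branch point $a'$, and $g_n$ would change sign over it without vanishing. So \eqref{est} gives $G^\mu_{F_n}\leq V^\mu+C$ in $\DD$, and the same bound holds for $G^\mu_{F_*}$.

Over the complement of $B(z_n,\rho_n)$ we identify the two surfaces, matching their first sheets. There $g_n-g_*$ is odd and harmonic. Its modulus is a subharmonic function of $z$, whose mean over $|z-z_n|=\rho_n$ is $o(\log(1/\rho_n))$. Therefore
$$
|g_n-g_*|\leq M_n=o(\log(1/\rho_n))\qquad\text{for }|z-z_n|\geq2\rho_n .
$$
The surface of $g_*$ is a sphere. Take a coordinate $s$ on it in which the points over $z_n$ are $0,\infty$ and the sheets are interchanged by $s\mapsto1/s$. These coordinates form a precompact family, since $z_n$ stays away from $a',b'$. The function $g_n-g_*$ is harmonic and bounded by $M_n$ for $C\rho_n\leq|s|\leq1/(C\rho_n)$, and has mean zero on $|s|=1$. By its Laurent expansion, on every fixed ring it is $O(M_n/\log(1/\rho_n))+O(M_n\rho_n)$. Thus $g_n\to g_*$ uniformly over a neighborhood of $P$.

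It follows that for large $n$ we have $g_n>0$ on the first sheet near $\partial P$. Comparing the fluxes of $G^\mu_{F_n}$ and $G^\mu_{F_*}$ through $\partial P$, we also see that the mass of $\nu_n=\widetilde\mu_{F_n}|_P$ tends to $1$.

\emph{The contradiction.} Over the complement of the interior of $P$, identify the surface of $g_n$ with the $X$-sphere, the first sheet being given by $X(z)$. Extend $g_n$ to the whole $X$-sphere by $G^\mu_{F_n}\circ\pi$ on $X(P)$ and by $-G^\mu_{F_n}\circ\pi$ on the other disk over $P$. By the positivity just proved, the extension is harmonic near the boundaries of these disks. It is odd and has the same Laplacian as $h_0(X)-\int L(X,X(t))\,d\nu_n(t)$, so the two functions coincide. By Lemma~\ref{l5} and \eqref{half}, for large $n$,
$$
0<g_n(X_n)\leq h_0(X_n)-\nu_n(P)\log|X_n|\leq h_\tau(X_n)\leq0 .\qedhere
$$
\end{proof}

Let $E_1$ be a nondegenerate component of $E$, let $W$ be any component of $\Omega_1$, and let $\varphi\colon\DD\to W$ be conformal. Put $\chi(\xi)=\varphi(e^{i\xi})$. Choose $y_0<1$ so that $\chi$ maps the strip $\Pi=\{0<y<y_0\}$ into $\Omega\cap\DD$. The functions
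$$
v_\tau=(1-\tau)\log|\chi'|+2V^\mu\circ\chi
$$
are harmonic and $2\pi$-periodic in $\Pi$.

\begin{lemma}\label{l8}
Let $x_0\in\mathbb R$ and $0\leq\tau<1$. If $\tau>0$, assume that $\chi(\xi)$ has a limit $z_*$ as $\xi\to x_0$ and that $\mu(\{z_*\})<\beta(\tau)$. Then $\limsup_{\xi\to x_0}\partial_yv_\tau\leq0$.
\end{lemma}

\begin{proof}
Let $H=\{|\xi-x_0|\leq R,\ y>0\}$ and $0<\varepsilon<R$. For $\xi\in H$ consider the arc $\gamma=\chi([\xi-\varepsilon,\xi+\varepsilon])$ and the corresponding set $Z_\tau(\xi)$. Fix $R<y_0/4$ so small that $h_\tau>0$ on $X(E)$ for all these arcs; this is possible by \eqref{h0} and Lemma~\ref{l7}. If $\tau>0$, we also arrange that $\mu(B(z_0,r))\leq(1-\tau)/2$ for all of them, with a fixed $r$.

The function $h_\tau(X(z))-V^\mu(z)$ is jointly continuous in $\xi$ and in $z$ near $E$, and $V^\mu$ is lower semicontinuous. Hence $Z_\tau(\xi)$ stays at a positive distance from $E$, locally uniformly in $\xi$. Consequently,
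$$
U(\xi)=\max\{\Im(\xi-\xi'):\ \xi'\in\Pi,\ \chi(\xi')\in Z_\tau(\xi)\}
$$
is well defined and upper semicontinuous on $H$. Since $\xi'=\xi\pm\varepsilon$ are allowed, $0\leq U(\xi)\leq y$.

We claim that $U$ is subharmonic inside $H$. The mean value inequality is clear where $U=0$. Suppose that $U(\xi_1)>0$, with the maximum attained at $\xi_1'$. Then $\chi(\xi_1')$ is not an endpoint of the arc. Near $(\xi_1,\xi_1')$ the condition $\chi(\xi')\in Z_\tau(\xi)$ therefore reads $\Re\Psi(\xi,\xi')=0$, with $\Psi$ holomorphic in both variables. The function $\Psi(\xi_1,\cdot)$ is not constant, by the extremality of $\xi_1'$. For $\xi$ near $\xi_1$, let $\sigma(\xi)$ be the arithmetic mean of the roots $\xi'$ near $\xi_1'$ of the equation $\Psi(\xi,\xi')=\Psi(\xi_1,\xi_1')$. By the Weierstrass preparation theorem $\sigma$ is holomorphic. We have $U(\xi)\geq\Im(\xi-\sigma(\xi))$, with equality at $\xi_1$, and the claim follows.

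Next we compute $U$ when $\varepsilon/y$ is small. The function $\chi$ is univalent in $B(\xi,y)$ and omits $E$ there. By Koebe's theorems, $\dist(\chi(\xi),E)\geq y|\chi'(\xi)|/4$ and $|\chi''/\chi'|\leq C/y$. Thus $\kappa=O(\varepsilon/y)$ and $|\nabla v_\tau|\leq C/y$. By the same theorems, for bounded $u$,
$$
\frac{\chi(\xi+\varepsilon u)-z_0}{l}=u+\frac{\varepsilon\chi''(\xi)}{2\chi'(\xi)}(u^2-1)+O(\varepsilon^2/y^2),
$$
and $J=\varepsilon\chi'(\xi)\int(t-\chi(\xi))^{-1}d\mu(t)+O(\varepsilon^2/y^2)$. So the point \eqref{shape} equals $\chi(\xi+\varepsilon u)$, where
\begin{align*}
\Im u&=\sin^2\theta\,\Im\Bigl(\frac J{1-\tau}+\frac{\varepsilon\chi''}{2\chi'}\Bigr)+O(\varepsilon^2/y^2)\\
&=-\frac{\varepsilon\sin^2\theta}{2(1-\tau)}\,\partial_yv_\tau+O(\varepsilon^2/y^2).
\end{align*}
By Lemma~\ref{l6},
\begin{equation}\label{U}
U(\xi)=\frac{\varepsilon^2}{2(1-\tau)}\max(\partial_yv_\tau,0)+O(\varepsilon^3/y^2),\qquad\varepsilon\leq cy .
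\end{equation}

Together with $U\leq y$, this gives $U\leq C\varepsilon^2/y$ throughout $H$, with $C$ independent of $\varepsilon$. The function
$$
\Theta(\xi)=2\Im\frac{\xi-x_0}{R^2-(\xi-x_0)^2}
$$
is positive and harmonic in $H$, and equals $1/y$ on the semicircle. Since $U\to0$ as $y\to0$, the maximum principle yields $U\leq C\varepsilon^2\Theta$. Divide by $\varepsilon^2$ and let $\varepsilon\to0$. By \eqref{U}, $\partial_yv_\tau\leq C\Theta$, and $\Theta\to0$ as $\xi\to x_0$.
\end{proof}

We can now finish the proof. First take $\tau=0$. By Lemmas~\ref{l8} and~\ref{l1}, the even extension of $v_0$ is superharmonic. In particular,
\begin{equation}\label{v0}
v_0\ \text{ is bounded below near the real axis.}
\end{equation}
Moreover, $1-\partial_yv_0$ is positive near the axis. Up to a bounded term it is therefore the Poisson integral of a periodic positive measure. Let $\Sigma$ be the discrete set of its atoms of mass at least $1$. Near each real $x_0\notin\Sigma$ we have $-\partial_yv_0\leq1/(2y)+C$, whence $v_0\leq\frac12\log(1/y)+C$. As $V^\mu\geq-\log2$ in $\DD$, we get $|\chi'|\leq Cy^{-1/2}$ near $x_0$. Thus $\chi$ extends continuously to $\mathbb R\setminus\Sigma$.

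Now let $0<\tau<1$. By \eqref{v0}, the function
$$
v_\tau=(1-\tau)v_0+2\tau V^\mu\circ\chi
$$
is bounded below near the axis. Let $\Sigma'$ be the set of $x\in\mathbb R\setminus\Sigma$ with $\mu(\{\chi(x)\})\geq\beta(\tau)$. It is relatively closed, since $\mu$ has finitely many such atoms, and $v_\tau\to+\infty$ at each of its points. By Lemmas~\ref{l8} and~\ref{l1}, the even extension of $v_\tau$ is superharmonic off $\Sigma\cup\Sigma'$. With the value $+\infty$ on $\Sigma'$, it is superharmonic off $\Sigma$. Isolated points are removable for superharmonic functions bounded below, so Lemma~\ref{l1} gives $\limsup\partial_yv_\tau\leq0$ at every real point.

On the line $y=y_0/2$ the functions $\partial_yv_\tau$ are bounded uniformly in $\tau$. By the maximum principle, $\partial_yv_\tau\leq Cy$ for $0<y<y_0/2$, with $C$ independent of $\tau$. Letting $\tau\to1$, we obtain $\partial_y(V^\mu\circ\chi)\leq Cy$. This is \eqref{star}, for an arbitrary $w\in\Omega$ and an arbitrary component $W$ of $\Omega_1$.

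It remains to check $2^\circ$. If $W\neq\Omega_1$, then $\Omega\setminus W$ is infinite. For $w\in\Omega\setminus W$ the function $k(\varphi(\zeta),w)$, which is $V^\mu\circ\varphi$ in the above coordinate, is superharmonic in all of $\DD$. By \eqref{star} its symmetric extension is superharmonic on the sphere, hence constant. Applying this to two points $w,w'$, we find that $|(z-w)/(z-w')|$ is constant on $W\cap\Omega$, which is impossible. Theorem~\ref{t2} is proved.

\medskip
\noindent\emph{Remark.} Solvability was used only through the conclusion of Lemma~\ref{l5}. That conclusion also holds if $f$ has an admissible compactum made of finitely many analytic arcs, across which $f$ changes sign and on which the two normal derivatives of the Green potential agree: the function $v$ is then harmonic over $\Omega$. So the function in Theorem~\ref{t2} can be chosen to have no such $S$-compactum either.

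\section{Proofs of Corollaries~\ref{c1}--\ref{c3} and Theorem~\ref{t3}}\label{s5}

\begin{proof}[Proof of Corollary~\ref{c1}]
We show that a nondegenerate component $E_1$ of a starlike pair contains a disk. By \eqref{p0} there are points $\zeta_n\to\zeta_*$, $|\zeta_*|=1$, with $\Re p(\zeta_n,0)\leq1/2$. By Lemma~\ref{l2} the functions $p(\zeta_n,\cdot)-i\Im p(\zeta_n,0)$ are locally bounded in $\DD$. Hence, along a subsequence and with suitable real $t_n$, the functions $q(\zeta_n,\eta)-it_n$ converge locally uniformly to a holomorphic function $Q(\eta)$ such that
$$
\Re Q(\eta)\geq\frac12\Re\frac{\zeta_*+\eta}{\zeta_*-\eta}>0 .
$$
This limit is unbounded, hence nonconstant. By \eqref{q} it is a M\"obius function of $\varphi(\eta)$. So a M\"obius map takes $\Omega_1$ into a half-plane, and $E_1$ contains a disk. The first assertion now follows from Theorem~\ref{t2}.

The proof of \eqref{v0} used only functions from $\QQ_2(E)$. For $E=[-\frac12,\frac12]$ take $\chi(\xi)=\frac12\cos\xi$. Then
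$$
v_0(iy)=\bigl(4\mu(\{\tfrac12\})-1+o(1)\bigr)\log\frac1y,\qquad y\to0,
$$
so \eqref{v0} fails when $\mu(\{\frac12\})<\frac14$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
A point gives a starlike pair. So does $E=\{|z|\geq1\}$, since for $\varphi(\zeta)=\zeta$ we have $p=\frac12\int\frac{t+\zeta}{t-\zeta}\,d\mu(t)$.

Conversely, let $E$ be nondegenerate and let all pairs $(E,\delta_t)$, $t\in E$, be starlike. By the preceding proof we may assume that $\Omega$ is bounded. Let $B$ be the smallest open disk containing $\Omega$; then $\partial B$ contains two points of $\overline\Omega$. Suppose that $t\in B\setminus\Omega$. The image of $\Omega$ under $1/(z-t)$ is convex. It omits an open disk, namely the image of $\RS\setminus\overline B$, while its closure contains two boundary points of this disk. This is impossible, so $\Omega=B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
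Let $\varphi(\zeta)=1/\zeta+\alpha\zeta$, $0\leq\alpha<1$, so that the semiaxes are $1\pm\alpha$. For use below, we let $\mu$ be the image under $\theta\mapsto\varphi(e^{i\theta})$ of the measure
$$
\frac1{2\pi}\Bigl(1+\frac{2\sigma}{1-\alpha}\sin\theta\Bigr)d\theta,\qquad0\leq\sigma<\frac{1-\alpha}2 .
$$
The equilibrium measure corresponds to $\sigma=0$. From the identity $\varphi(\zeta)-\varphi(\eta)=(\eta-\zeta)(1-\alpha\zeta\eta)/(\zeta\eta)$ we get $V^\mu(\varphi(\zeta))=\log|\zeta|+\sigma\Im\zeta$, and then
\begin{equation}\label{ell}
p(\zeta,\eta)=\frac12-\frac{\alpha\zeta\eta}{1-\alpha\zeta\eta}-i\sigma\zeta,\qquad
\inf_{\DD^2}\Re p=\frac12-\frac\alpha{1-\alpha}-\sigma .
\end{equation}
By Lemma~\ref{l2}, for $\sigma=0$ the pair is starlike exactly when $\alpha\leq1/3$, that is, when $1+\alpha\leq2(1-\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Take $\alpha=1/5$ and $\sigma=1/4+\varepsilon$ in \eqref{ell}, with $0<\varepsilon<1/20$. Then $\inf\Re p=-\varepsilon$, so the pair is not starlike. For $\varepsilon=0$ the only zero of $\Re p$ in the closed bidisk is $(-i,i)$. Hence there are $c_0>0$ and $\delta\in(0,1)$, independent of small $\varepsilon$, such that $\Re p\geq c_0$ for $|\zeta-\eta|\leq2\delta$.

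Let $\#A\leq3$ and let $K\supset A$ be admissible. At most one component $\Lambda$ of $\RS\setminus D_1$ contains two or more points of $A$. The argument of Lemma~\ref{l3}(a) also applies to Jordan domains with one puncture, because the boundary generates the fundamental group. Since $f$ is multi-valued, it shows that $\Lambda$ exists and that $\partial\Lambda\cup A$ is admissible. So we may assume that $K$ is the union of a continuum and $A$.

Fix $r\in(1-\delta/4,1)$ with $A\subset\{|\zeta|<r\}$, and put $K'=T_rK$. Let $\zeta'\in K'$, $|\zeta'|=r$, and $B=\overline{B(\zeta',\delta)}$. We claim that $\widetilde\mu_{K'}(B)\geq c_1\delta$ with an absolute constant $c_1>0$. This is clear if the continuum of $K'$ lies in $B$. Otherwise it joins the center of $B$ to $\partial B$. The map $\varphi$ is univalent for $|\zeta|<\sqrt5$, so Beurling's estimate applies in $B$. It shows that the harmonic measure of $K'\cap B$ is bounded below by an absolute constant at all points $e^{i\theta}$ with $|e^{i\theta}-\zeta'|<\delta/2$. These points form an arc of length at least $\delta/2$, on which $d\mu\geq d\theta/(8\pi)$. This proves the claim.

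Put $\psi(\zeta',\eta')=c_0$ for $|\zeta'-\eta'|\leq\delta$ and $\psi=-\varepsilon$ otherwise. Since $\Re q\geq\Re p$ for $|\eta|\leq|\zeta|$, the hypotheses of Lemma~\ref{l4} hold once $\varepsilon\leq c_0c_1\delta$. This bound does not depend on $f$. Thus every such $f$ has a minimizing sequence in a compact subset of $\Omega$, and \eqref{prob} is solvable.
\end{proof}

\end{document}
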